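\documentclass[onecolumn,amsmath,amssymb]{revtex4}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\pf}{\noindent\emph{Proof.}\ }
\newcommand{\eop}{\hfill$\square$\medskip}
\newcommand{\up}{\mathbf{1}}

\begin{document}
\title{Critical interaction ratio and lifetime of dynamic order in the next-nearest neighbor kinetic Ising model in an oscillating field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We analyze rigorously the square-lattice kinetic Ising ferromagnet with nearest-neighbor (NN) and next-nearest neighbor (NNN) couplings in a sinusoidal field. In two strong-coupling limits, one of them at fixed temperature and field amplitude, we find in closed form the ratio $p_c=J_{nnn}/J_{nn}$ at which the dynamic order parameter $Q$ changes from zero to one. The formula holds for finite and infinite lattices. Below $p_c$ the periodic state is unique and symmetric. Above $p_c$ a small lattice loses its order at a random time comparable to the metastable lifetime. A large or infinite lattice instead \emph{stays ordered for a time that is doubly exponential in the coupling}, although its metastable lifetime is only exponential in the square of the coupling.
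\end{abstract}

\maketitle

\section{Introduction}
A kinetic Ising ferromagnet driven by a periodic field is a standard example of a bistable system far from equilibrium~\cite{CA,SRN}. Its response is classified by the dynamic order parameter $Q$, the magnetization averaged over one cycle. Mean-field theory~\cite{TO,XKM} and Monte Carlo simulations~\cite{CA,SRN} show a dynamic phase transition (DPT) from $Q=0$ to $Q\neq0$. Droplet theory places it where the period is comparable to the metastable lifetime $\tau$~\cite{RTMS,SRN}. Small lattices switch at random instead~\cite{SRN2}, and Korniss, Rikvold, and Novotny argued that this is a finite-size effect~\cite{KRN}. Baez and Datta added a ferromagnetic NNN coupling. Their simulations showed that raising $p=J_{nnn}/J_{nn}$ lengthens $\tau$ and makes $Q$ nonzero~\cite{BD,BD2}. They did not obtain a formula for the threshold, and Ref.~\cite{BD} left open the distinction between a DPT and stochastic switching.

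The rigorous results known to us for such lattice models concern a static field. Koteck\'y and Olivieri~\cite{KO} and Bashiri~\cite{Ba} found the octagonal critical droplet and the lifetime of the NNN model on a fixed torus as $T\to0$, with the NNN coupling the weaker one. For the NN model the infinite-volume lifetime is known in weak fields~\cite{Sch,SS} and at low temperature~\cite{DS,CM}. Static estimates say nothing about the driven system after many lifetimes, when supercritical droplets may have been created everywhere.

In this paper we locate the interaction induced transition asymptotically and separate the stochastic regime from a regime in which order outlives $\tau$ by a doubly exponential factor. In Sec.~\ref{sec:model} we define the model and collect our tools. In Sec.~\ref{sec:results} we state the results and then prove them. In Sec.~\ref{sec:disc} we discuss their meaning and their limits.

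\section{Model and Method}\label{sec:model}
The spins $S_x=\pm1$ have the Hamiltonian
\begin{equation}
H=-J_{nn}\sum_{\langle x,y\rangle}S_xS_y-J_{nnn}\sum_{[x,y]}S_xS_y-h(t)\sum_xS_x ,\qquad h(t)=h_0\sin(2\pi ft),
\end{equation}
where the first two sums run over NN and NNN pairs. Each spin flips at the Metropolis rate $\min(1,e^{-\Delta H/T})$, so that time is measured in Monte Carlo steps per spin. We write $P=1/f$, and $\up$ for the all-plus configuration. With $m(t)$ the magnetization per site, the order parameter of the $n$th cycle is
\begin{equation}
Q_n=\frac1P\int_{nP}^{(n+1)P}m(t)\,dt .
\end{equation}
Put $a=J_{nn}/T$, $K=J_{nnn}/T=pa$, $b=h_0/T$, and $b(t)=h(t)/T$. We let $K\to\infty$ in either of two ways.
\begin{itemize}
\item[] \emph{Limit I.} $J_{nn}$, $T$, and $h_0$ are arbitrary fixed positive numbers, and $p\to\infty$.
\item[] \emph{Limit II.} $J_{nn}$, $p$, and $h_0/T$ are arbitrary fixed positive numbers, and $T\to0$.
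\end{itemize}
The lattice is an $L\times L$ torus with even $L\ge K^{20}$, or $\mathbb Z^2$ ($L=\infty$). On $\mathbb Z^2$, starting from $\up$, the ergodic theorem gives $m(t)=\langle S_x(t)\rangle$. Both $L$ and $P$ may depend on $K$. The positive constants $c,C$ do not depend on $K$, $L$, or $P$, and $K$ is always taken large.

We label the site $(i,j)$ by $(u,v)=(i+j,i-j)$ and use Euclidean distance in $(u,v)$. The NN displacements are $(\pm1,\pm1)$, and the NNN displacements are $(\pm2,0)$ and $(0,\pm2)$. Both kinds of site are called neighbors, and clusters are connected through neighbors. A \emph{row} is a line of constant $v$. The parity of $v$ defines two sublattices, each a square lattice of NNN bonds.

\emph{Coupling.} Each site carries an up clock and a down clock, both Poisson of rate one. Each ring has an independent mark $U$, uniform on $[0,1]$. Let
\[
\phi_x=a\sum_{y\ {\rm NN}}S_y+K\sum_{y\ {\rm NNN}}S_y+b(t).
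\]
An up ring sets $S_x=+1$ if $U\le e^{2\phi_x}$, and a down ring sets $S_x=-1$ if $U\le e^{-2\phi_x}$. All processes use the same rings. The resulting evolution $\Phi_{t,t'}$ is increasing in the initial state, in the field, and in any frozen spins. A process is \emph{confined} to a set if the spins outside it are frozen to $+1$.

A chain of $n$ rings at successively neighboring sites, traced back from $x$ over a time $s$, exists with probability at most $(16s)^n/n!$. This gives the \emph{cone bound}: for a constant $C_0$ and $s\ge1$, except with probability $e^{-s}$, the spin $S_x(t+s)$ depends only on the spins at time $t$ and the later rings within distance $C_0s$ of $x$.

\emph{Rectangles.} We use the merging procedure of bootstrap percolation~\cite{AL}. Fix an orthonormal frame and a length $\rho$. The \emph{size} of a rectangle aligned with the frame is its width plus its height plus $4\rho$. To \emph{merge} a family, repeatedly replace two members at distance at most $2\rho$ by the smallest rectangle containing both. This does not increase the total size. One member may be a half-plane, which advances by at most the size of each rectangle it absorbs.

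\begin{lemma}\label{cover}
Suppose that for every $x\in A'$ and each of the four unit vectors $e$ along the frame there is $y\in A$ with
\begin{equation}\label{rule}
|y-x|\le\rho,\qquad e\cdot x\le e\cdot y+w .
\end{equation}
If a merged family covers $A$, then moving all its sides outward by $w$ gives a cover of $A'$. For $w<0$ the sides move inward, and empty rectangles are dropped.
\end{lemma}
\pf The four points $y$ are within $2\rho$ of each other, so they lie in the same member. \eop

\emph{Faults and steps.} Assume $|b(t)|\le b$. A \emph{fault} is a down ring with $U\le e^{-4K+2b}$. If the two NN sites above $x$ and the NNN sites above, left, and right of $x$ are plus, then $\phi_x\ge2K-b$, and only a fault can turn $x$ minus. This and its rotations have two consequences, which also hold for confined processes.

(F1) Let the minus spins be covered by a family merged in the $(u,v)$ frame with $\rho=2$. They remain covered until a fault occurs outside the family. Indeed, an uncovered site has neighbors in at most one member, and it lies beyond one side of that member.

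(F2) The \emph{step walk} $X_t$ on the row $v=v_0$ jumps by $-2$ at an up ring at $(X_t,v_0)$ with $U\le e^{2b(t)}$. It jumps by $+2$ at a down ring at $(X_t+2,v_0)$ that is not a fault and has $U\le e^{-2b(t)}$. If the minus spins initially lie in
\[
\{v<v_0\}\cup\{v=v_0,\ u\le X_t\},
\]
they continue to do so until a fault occurs. This is because $\phi\ge b(t)$ at the two sites used by the walk, while every other site outside the set needs a fault to turn minus. The same holds for the top row of a rectangle in (F1). The walk is independent of the faults.

Together these facts show that a few minus spins are soon removed.

\begin{lemma}\label{clean}
There is a constant $C_1$ with the following property. Let $k\ge K$ and $s\le e^{K}$. Assume either that $b(\cdot)\ge0$ on $[t,t+2s]$ and $s\ge C_1k^4$, or that the field is sinusoidal and $s\ge C_1k^2(k^2+P)$. Suppose the ball of radius $2C_0s$ about $x$ does not wrap around the lattice and has at most $k$ minus spins at time $t$. Then $S_x(t+2s)=(\Phi_{t+s,t+2s}\up)_x$ except with probability $3e^{-k}$.
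\end{lemma}
\pf By the cone bound we may confine both processes to the ball. The mean number of faults in it is $O(e^{-K})$, so we may assume there are at most $k$, and we condition on them. Merge the initial minus sites and the sites of the faults into rectangles of total size at most $Ck$. By (F1) these cover the minus spins throughout.

The interval $[t+s,t+2s]$ has a fault-free part of length $s/(k+1)$. Divide it into trials of length $k^2$, rounded up to whole periods in the sinusoidal case. In each trial pick a rectangle and start a step walk at the right end of its top row. The numbers of left and right jumps are independent Poisson variables. The first has the larger mean, which is at least $k^2/2$. By the central limit theorem the walk ends beyond the left end of the row with probability at least $c$. In that case (F2) lets us remove the row from the rectangle.

There are at most $Ck$ rows. For large $C_1$ the trials remove them all, except with probability $e^{-k}$. Both processes then equal $\up$, and they agree afterwards. \eop

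\section{Results}\label{sec:results}
\subsection{Interactions and the dynamic order parameter}
Define a barrier and a time scale by
\begin{equation}\label{Gamma}
\Gamma(h)=\frac{8J_{nn}^2\,(1+4p+2p^2)}{T\max\{h,\,2h-8J_{nn}\}},\qquad
\tau_*(h)=\max\left\{\frac{e^{\Gamma(h)}}{L^2},\,e^{\Gamma(h)/3}\right\}.
\end{equation}
Equivalently, $\tau_*\min(L,\tau_*)^2=e^{\Gamma}$. The argument is $h_0$ when it is omitted. Let $\Theta=\ln[P\min(L,P)^2]$. The condition $P=\tau_*$ reads $\Gamma=\Theta$, and its solution is
\begin{equation}\label{pc}
p_c=\sqrt{\frac12+\frac{T\,\Theta\,\max\{h_0,\,2h_0-8J_{nn}\}}{16J_{nn}^2}}-1 .
\end{equation}

\begin{theorem}\label{main}
Fix $\epsilon>0$, take either limit, and start from $\up$.
\begin{itemize}
\item[(i)] \emph{Deterministic regime.} Let $P\ge\tau_*e^{\epsilon K^2}$. There is a unique periodic state, and it attracts every initial state. On $\mathbb Z^2$, $Q_n\to0$ as $n\to\infty$. For every $L$, uniformly in $n\ge1$, $\langle|Q_n|\rangle=o(1)$ and the mean area of the $n$th hysteresis loop is $4h_c+o(h_0)$, where $\Gamma(h_c)=\Theta$.
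\item[(ii)] \emph{Onset of order.} Let $P\le\tau_*e^{-\epsilon K^2}$. Then $\langle Q_n\rangle=1-o(1)$ for all $n\le e^{\epsilon K^2/2}$.
\item[(iii)] \emph{Stochastic regime.} Let $Le^{\epsilon K^2}\le P\le\tau_*e^{-\epsilon K^2}$, and let $t_e$ be the first time at which $m<1/2$. Then, uniformly in $n\ge1$,
\[
\Pr(t_e\le nP)=e^{o(K^2)}\min\{1,nP/\tau_*\},
\]
and $t_e=\tau_*e^{o(K^2)}$ with probability $1-o(1)$.
\item[(iv)] \emph{Locked regime.} Let $\max(P,1)\le\min(L,\tau_*)e^{-\epsilon K^2}$. Then
\begin{equation}\label{locked}
\langle m(t)\rangle\ge1-e^{-K}\qquad\text{for all }t\le\exp\big(e^{K/300}\big).
\end{equation}
\end{itemize}
\end{theorem}

Part (i) applies when $p/p_c$ stays below a constant less than one, and part (ii) when it stays above a constant greater than one. The threshold (\ref{pc}) is therefore asymptotically sharp. On $\mathbb Z^2$ part (iv) covers the whole ordered side, including every fixed frequency. The proof begins with the static problem.

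\subsection{Metastable lifetime, $\tau(h_0,T,L,p)$}
Start from $\up$ in the constant field $-h_0$, and let $\tau$ be the first time at which $\langle m\rangle=0$.

\begin{theorem}\label{life}
In either limit, $\tau=\tau_*e^{o(K^2)}$ uniformly in $L$.
\end{theorem}
The two bounds are Eq.~(\ref{lower}) and Lemma~\ref{switch} below. In limit I we replace $\Gamma$ in the proofs by $16K^2/B$, where $B=\max(b,2b-8a)$. This changes it by only $O(K)$.

\emph{Droplet energies.} Let $M\subset\mathbb Z^2$ be a finite set of minus spins, with $N_1$ NN and $N_2$ NNN boundary bonds. Its energy relative to $\up$, in units of $T$, is
\[
E(M)=E_s(M)-2b|M|,\qquad E_s=2aN_1+2KN_2 .
\]
A finite set is determined by its NNN boundary. Hence we have the \emph{counting bound}: a region of size polynomial in $K$ has at most $K^{Cn}$ subsets with $N_2=n$.

Let $M$ have $A_1\ge A_2$ sites on the two sublattices. The isoperimetric inequality on each sublattice, and the fact that $M$ contains at most $4A_2$ NN bonds, give
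\begin{equation}\label{isoI}
N_2\ge4\big(\sqrt{A_1}+\sqrt{A_2}\big),\qquad N_1\ge4(A_1-A_2).
\end{equation}
Since $2b-B\le8a$ and $4b-B\le3B$, it follows that
\[
2b|M|-2aN_1\le B(A_1+3A_2)\le B\big(\sqrt{A_1}+\sqrt{A_2}\big)^2\le BN_2^2/16 .
\]

In limit II we use Wulff's inequality~\cite{FM}. It states that if $\gamma$ is the support function of a convex body $Z$, then $\int_{\partial A}\gamma(n)\ge2\sqrt{|Z||A|}$ for planar sets $A$ of finite area and perimeter. Work for this paragraph in the coordinates $(i,j)$. Take $\gamma(n)=\sum_e2J_e|e\cdot n|$, summed over the four bond vectors, with $J_e=a$ or $K$. Then $Z$ is an octagon of area $16(a^2+4aK+2K^2)=2b\Gamma$; see Ref.~\cite{BE} for such bodies in lattice isoperimetry. Convolve the indicator of the unit cells of $M$ with the uniform measures on the four segments $[0,e]$, and call the result $\psi$. The norm $\|e\cdot\nabla\psi\|_1$ is at most the number of boundary bonds parallel to $e$, so $\int\gamma(\nabla\psi)\le E_s$. Also $\psi=1$ on an area at least $|M|-CN_1$. The coarea formula now yields
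\begin{equation}\label{isoII}
|M|\le E_s^2/(8b\Gamma)+CN_1 .
\end{equation}

Put $Y=2KN_2$ in limit I and $Y=E_s$ in limit II. In both cases we have shown that
\begin{equation}\label{EY}
E\ge(1-C/K)\,Y-Y^2/(4\Gamma).
\end{equation}

\emph{Lower bound.} We adapt the restricted ensemble of Ref.~\cite{Sch} so that it counts repeated nucleations. Call a minus cluster \emph{small} if it has at most $K^3$ sites and $Y\le2\Gamma$. By (\ref{isoI}) and (\ref{EY}), a small cluster has at most $CK^2$ sites and satisfies
\begin{equation}\label{small}
E\ge(1/2-C/K)\,Y\ge0.9\,KN_2 .
\end{equation}
Let $\Lambda$ be the torus, or a ball with plus spins outside. Let $\nu\propto e^{-E}$ be the probability law on configurations in $\Lambda$ whose minus clusters are all small. Both $E$ and $Y$ add over clusters, and each cluster has $N_2\ge4$. So (\ref{small}) and the counting bound give
\begin{equation}\label{peierls}
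\nu(\text{at least $j$ clusters meet }A)\le(|A|e^{-3K})^j/j! .
\end{equation}

The \emph{reference process} $\zeta$ starts from $\nu$ and evolves in the constant field $-h_0$, with one change. If a flip at $x$ would create a cluster that is not small, we instead erase all clusters containing $x$ or a neighbor of $x$. We call this a \emph{deletion}.

\begin{lemma}\label{ref}
Let $\lambda=|\Lambda|e^{-\Gamma+CK\ln K}$ with $C$ large, and let $\lambda t\le1$. The law of $\zeta_t$ is at most $e\nu$. The probability of $j$ or more deletions by time $t$ is at most $e(\lambda t)^j/j!$.
\end{lemma}
\pf A flip changes $Y$ by at most $CK$. The erased set therefore has $Y\ge2\Gamma-CK$, and $E\ge\Gamma-CK$ by (\ref{small}). It consists of at most eight small clusters, so there are at most $K^{CK}$ choices for it at each $x$. Erasing it multiplies the $\nu$-weight by $e^E$. The deletion rates thus map $\nu$ to a measure bounded by $\lambda\nu$.

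By detailed balance, the evolution killed at a deletion maps $\nu$ to a measure bounded by $\nu$. Integrating over the deletion times, the law of $\zeta_t$ restricted to exactly $j$ deletions is at most $\nu(\lambda t)^j/j!$. Sum over $j$. \eop

A process started from $\up$ in any field $h(t)\ge-h_0$ lies above $\zeta$ until the first deletion. Take for $\Lambda$ the ball of radius $C_0(t+3K)$ about $x$, or the torus if that ball does not fit. Lemma~\ref{ref}, Eq.~(\ref{peierls}), and the cone bound give, for each fixed $\epsilon>0$,
\begin{equation}\label{lower}
\Pr\big[(\Phi_{0,t}\up)_x=-1\big]\le e^{-2K}\qquad\text{for }t\le\tau_*e^{-\epsilon K^2}.
\end{equation}
This is the lower bound of Theorem~\ref{life}. It also proves Theorem~\ref{main}(ii).

\emph{Upper bound.} In limit I with $b>8a$ we treat one sublattice at a time and freeze the other to $+1$, which can only delay reversal. The active sublattice then has $E=E_s-2g|M|$, where now $E_s=2KN_2$ and $g=b-4a$. In all other cases every site is active and $g=b$. Only active sites are considered in the next two lemmas. Define $W_r$ as the set of active sites in
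\begin{eqnarray*}
&&|u|,|v|\le2rK/g\qquad\text{(limit I)},\\
&&|u|,|v|\le2r(a+K)/b,\quad|i|,|j|\le r(a+2K)/b\qquad\text{(limit II)}.
\end{eqnarray*}
Let $r_0=K^{-0.01}$ and $r_0\le r\le4/r_0$. Counting sites and lattice lines gives $|W_r|=r^2\Gamma/(2g)+O(rK)$ and $E_s(W_r)=2r\Gamma+O(K^{1.01})$. Put
\[
F(V)=\sqrt{8g\Gamma V}-2gV .
\]
Its maximum is $\Gamma$, and $F'=2g(1/r-1)$ at $V=r^2\Gamma/(2g)$.

We need the inequality
\begin{equation}\label{iso}
E_s(M)\ge\sqrt{8g\Gamma|M|}-CK .
\end{equation}
It holds for all $M$ in limit II, by (\ref{isoII}), and on a single sublattice, by (\ref{isoI}). In the remaining case let $V=|M|$ and $d=A_1-A_2$. Then (\ref{isoI}) gives $E_s\ge8K\sqrt{2V}-4Kd^2V^{-3/2}+8ad$, so (\ref{iso}) holds when $d\le2aV^{3/2}/K$. This includes all $M$ with $V\ge CK^2$, and all $M$ that differ from some $W_r$ in at most $K^{1.7}$ sites.

A fraction $C(\ln K)/K$ of $E_s$ suffices to offset the counting bound. Applying (\ref{iso}) to the rest, we find for $V\le CK^{2.02}$
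\begin{equation}\label{Z}
\sum_{|M|=V}e^{-E(M)}\le e^{-F(V)+K^{1.02}},\qquad E(W_r)\le F(|W_r|)+K^{1.02}.
\end{equation}
The sum runs over subsets of $W_{4/r_0}$ that satisfy (\ref{iso}). Write $W=W_{1/r_0}$, and call a set \emph{filled} when all its spins are minus.

\begin{lemma}\label{grow}
In the constant field $-h_0$, let $t_*=\exp(K^{1.7})$.
(a) The process confined to $W$ and started from $\up$ fills $W$ within time $t_*$ with probability at least $e^{-\Gamma-o(K^2)}$.
(b) If $W$ has at most $K^{2.01}$ plus spins, any given translate of $W$ by a neighbor displacement is filled within time $t_*$ with probability at least $e^{-o(K^2)}$.
\end{lemma}
\pf \emph{Forced moves.} In a region of at most $K^3$ sites, prescribe $n$ flips and forbid all other rings for a time $K^{-3}$. If all but $n'$ of the flips have rate at least $c$, this has probability at least $cK^{-Cn}e^{-CKn'}$.

The minus spins outside any $W_r$ can be removed with $n'=0$. Always flip an extreme point of the convex hull of the minus set that lies outside $W_r$. Such a point has a plus spin in each opposite pair of neighbors.

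A set $W_r$ with $n$ plus spins can be filled with $n'\le C\sqrt n$. As $r$ increases from zero, $W_r$ is built by adding segments of lattice lines along its sides, the $l$th of length at least $cl-C$. Fill the segments in this order, each outward from a site that is already minus. Except in the first $O(1)$ segments, a site being filled has a minus spin in each opposite pair of NNN sites. In limit II the same holds for the NN pairs, because adjacent sides differ in direction by $45^\circ$. So its rate is at least $c$. An extra slow flip is needed only to start an entirely plus segment, and there are at most $C\sqrt n$ of those.

\emph{Advancing by one layer.} Let $r\ge1+r_0$, and let $W_r$ be filled. The minus set contains that of the process confined to $W_r$. For the latter, detailed balance gives $\Pr(M_t=M)\le e^{E(W_r)-E(M)}$. By (\ref{Z}) and the value of $F'$, it has exactly $n$ plus spins in $W_r$ with probability at most $e^{-cr_0n}$, for $K^{1.1}\le n\le K^{1.7}$. The number $n$ changes by one at a total rate below $K^3$. It therefore passes $K^{1.7}$ before time $N=\lceil\exp(K^{1.6})\rceil$ with probability at most $NK^3e^{-cK^{1.69}}$. So at each time up to $N$ we have $n\le K^{1.1}$, except with probability $e^{-K}$.

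From such a state, forced moves fill $W_{r+1/K}$ with probability at least $\theta=\exp(-CK^{1.55})$. Attempt this at every integer time before $N$, and let $q$ be the probability of some success. The first success occurs at any given attempt with probability at least $\theta(1-e^{-K}-q)$. Thus $q\ge N\theta(1-e^{-K}-q)$, and $q\ge1-2e^{-K}$.

For $r_0\le r\le1-r_0$ the sign of $F'$ is reversed. A minus set initially inside $W_r$ is contained in that of the process with $W_r$ frozen to $-1$. Apply the same argument to the number of minus spins outside $W_r$. It shows that the process confined to $W_{1-r_0}$ shrinks into $W_{r-1/K}$ within time $N$, with probability at least $1-2e^{-K}$.

\emph{Conclusion.} Start the process confined to $W_{1-r_0}$ from the filled state. It shrinks into $W_{r_0}$ with probability $1-o(1)$, and forced moves then empty it with probability $e^{-o(K^2)}$. It stays empty for a time $K^{-3}$ with probability at least $c$. Hence at some deterministic time below $CKN$ it is empty with probability $e^{-o(K^2)}$. By detailed balance the reverse transition has probability at least $e^{-\Gamma-o(K^2)}$. Forced moves with $n\le CK^{1.99}$ next fill $W_{1+r_0}$ with probability $e^{-o(K^2)}$. Then $O(K^{1.01})$ layer advances fill $W$, which proves (a).

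For (b), $W$ contains $cK^{0.02}$ disjoint translates of $W_2$, and one of them has at most $CK^{1.99}$ plus spins. Fill it by forced moves and let it grow to a translate of $W_{4/r_0}$. This covers the target. \eop

\begin{lemma}\label{gibbs}
Let $\pi$ be the equilibrium law of the process confined to $W$ in the field $-h_0$. For $n\ge K^{1.1}$, the $\pi$-probability of more than $n$ plus spins in $W$ is at most $e^{-cn}$. The center is plus with probability at most $e^{-K}$.
\end{lemma}
\pf Concavity gives $F(V)-F(|W|)\ge g(|W|-V)$, so the first claim follows from (\ref{Z}). Sets with $V\le CK^2$, for which (\ref{iso}) may fail, have total weight at most $e^{CK^2}$. This is negligible because $E(W)\le-cK^{2.02}$.

Let $G$ be the plus cluster of the center. If $G\subset W_{1/(2r_0)}$, reversing it lowers $E$ by at least $2KN_2(G)$. By the counting bound this case has probability at most $e^{-2K}$.

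Otherwise we may assume that $W$ has at most $K^{1.1}$ plus spins. Put $\ell=K^{1.01}$. Each lattice line that meets $W$ and is parallel to one of its sides contains at least $c\ell$ sites and two boundary bonds of $W$. For any small constant $c'$, all but $O(K^{0.09})$ of these lines have fewer than $c'\ell$ plus spins in $W$. Each such line has at least two boundary bonds of $M$. It has at least four if it meets $G$ inside $W_{1/(2r_0)}$, and at least $c\ell$ lines of constant $u$ or $v$ do so. In limit I the NN part of $E_s(W)$ is only $O(\ell)$. Thus $E_s(M)\ge E_s(W)+cK\ell\ge(1+c)E_s(W)$, and so $E(M)-E(W)\ge cKN_2(M)$ with $N_2(M)\ge c\ell$. By the counting bound this case has probability at most $e^{-cK\ell}$. \eop

\begin{lemma}\label{switch}
Fix $h'/h_0\in(0,1]$ and $\epsilon>0$. Let $-h_0\le h(t)\le-h'$ during an interval of length $t_1=\tau_*(h')e^{\epsilon K^2}$. At its end $S_x$ is the same for all initial states, except with probability $\exp(-cK^{2.01})$. It equals $-1$ except with probability $e^{-K}$.
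\end{lemma}
\pf Use the preceding lemmas with $h'$ in place of $h_0$, on each sublattice in turn if only one is active. Every process under consideration lies below the process $\sigma$ started from $\up$ in the constant field $-h'$. Let $R_0=\min(L,\tau_*(h'))/10$. For $|y-x|\le R_0$ run a stationary process $\xi^y$ in that field, confined to $W+y$, with independent initial states. Once $\sigma$ has filled $W+y$, it stays below $\xi^y$ there.

By Lemma~\ref{gibbs}, except with probability $\exp(-cK^{2.01})$, no $\xi^y$ has more than $K^{2.01}$ plus spins in $W+y$ at an integer time in the interval. We can then repeat the attempt of Lemma~\ref{grow}(b). After one translate has been filled, each neighboring translate is filled within time $e^{o(K^2)}$, except with probability $e^{-K^3}$.

Disjoint translates and disjoint time slots in the first half of the interval provide at least
\[
cR_0^2t_1/(K^{2.02}t_*)\ge e^{\Gamma(h')+\epsilon K^2/2}
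\]
independent trials of Lemma~\ref{grow}(a). One succeeds except with probability $e^{-K^3}$. All the translates are then filled within a further time $R_0e^{o(K^2)}\ll t_1$.

Let $s=C_1K^{16}$, and consider the time $2s$ before the end. If $\sigma$ has more than $K^4$ plus spins within distance $2C_0s$ of $x$, then $cK^{1.98}$ of the processes $\xi^y$ have disjoint domains and plus centers. These processes are independent, so this has probability at most $(K^Ce^{-K})^{cK^{1.98}}$. Now apply Lemma~\ref{clean}, with signs reversed and $k=K^4$, to the process started from $\up$ in the actual field. At $x$ it agrees with the process restarted from all minus a time $s$ before the end. Every other process lies between the two. The restarted process is minus at $x$ unless its cone bound fails or its cone contains a sign-reversed fault, which has probability at most $K^Ce^{-4K}$. \eop

This completes the proof of Theorem~\ref{life}.

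\subsection{Deterministic and stochastic regimes}
\emph{Proof of Theorem~\ref{main}(i).} Choose a fixed $h'/h_0<1$ such that $P\ge\tau_*(h')e^{\epsilon K^2/2}$, and put $t_1=\tau_*(h')e^{\epsilon K^2/4}$. Each period contains at least $cP/t_1$ consecutive intervals to which Lemma~\ref{switch} applies.

Let $d(t)$ be the probability that the processes started from $\up$ and $-\up$ differ at $x$ at time $t$. Suppose they differ there at time $t'>t$. Then the two extreme states restarted at $t$ also differ there, an event whose probability we call $q$. Moreover the original processes differ at time $t$ at some site reached by a backward chain of rings. The set of such sites and the restarted processes are independent of the past, and the size of the set has second moment at most $C(1+t'-t)^4$. Translation invariance and the Cauchy--Schwarz inequality give
\[
d(t')\le C(1+t'-t)^2\sqrt q\;d(t).
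\]
Over one period $d$ is therefore multiplied by at most $CP^4\exp(-cK^{2.01}P/t_1)$. This is less than $1/2$, because $\ln P\le CK^2+P/t_1$. So there is a unique periodic state, and it attracts all initial states. By uniqueness it is invariant under spin reversal combined with a shift by $P/2$. Its mean magnetization averages to zero over a period, which gives $Q_n\to0$ on $\mathbb Z^2$.

Now fix $\eta>0$ and let $t\ge P$. We have $\tau_*(h_c)=P$, and moving the amplitude away from $h_c$ by a fixed fraction of $h_0$ changes $\ln\tau_*$ by at least $cK^2$. The auxiliary amplitudes below can be chosen from a fixed finite set of multiples of $h_0$, so the estimates are uniform.

If $|h(t)|>h_c+\eta h_0$, the field has been beyond $h_c+\eta h_0/2$ for a time at least $c\eta P$. By Lemma~\ref{switch} or its mirror image, $S_x(t)$ has the sign of $h(t)$ with probability $1-o(1)$.

If $|h(t)|<h_c-\eta h_0$, then $P\le e^{CK^2}$. Suppose the last peak of the field was positive. By Lemma~\ref{switch} and a union bound, the state at that peak agrees, throughout the cone of $(x,t)$, with a process started from $\up$ shortly before the peak. Since that start the field has stayed above $-(h_c-\eta h_0)$. By (\ref{lower}) at the smaller amplitude, $S_x(t)=+1$ with probability $1-o(1)$. The case of a negative peak is symmetric.

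At all these times $m(t)$ is thus within $o(1)$, in mean, of the square wave that switches at $h=\pm h_c$. The remaining times make up a fraction $O(\sqrt\eta)$ of the period and a range $O(\eta h_0)$ of the field. Letting $\eta\to0$ gives $\langle|Q_n|\rangle=o(1)$ and the loop area. \eop

\emph{Proof of Theorem~\ref{main}(iii).} Here $L<\tau_*=e^\Gamma/L^2$. Use the reference process on the torus. For $t_e\le t$, either a deletion occurs or $\zeta$ reaches a state with at least $cL^2/K^2$ clusters. By (\ref{peierls}), such states and those one flip away have $\nu$-probability at most $e^{-cL^2/K^2}$. Rings occur at total rate $2L^2$. Lemma~\ref{ref} therefore gives $\Pr(t_e\le t)\le C\lambda t=e^{o(K^2)}t/\tau_*$.

Conversely, fix $h'/h_0<1$. Each period has an interval of length $cP$ in which $h(t)\le-h'$. Whatever the past, some trial of Lemma~\ref{grow}(a) succeeds in its first half with probability at least $L^2Pe^{-\Gamma(h')-o(K^2)}$. As in Lemma~\ref{switch}, all translates of $W$ are then filled within time $Le^{o(K^2)}\ll P$, and afterwards each has a fraction $o(1)$ of plus spins at integer times in the interval. The exceptional probability $\exp(-cK^{2.01})$ is negligible. At least half of the sites are active, so $m<1/2$. Letting $h'\uparrow h_0$, the conditional probability of escape in each period is at least $e^{-o(K^2)}P/\tau_*$. The two bounds prove both claims. \eop

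\subsection{Locked regime}
It remains to prove Theorem~\ref{main}(iv). A minus droplet can enlarge its bounding rectangle only through faults, but it can lose its corners without them. Hence the favorable half of a cycle erases far more than the unfavorable half creates. We make this precise with the linear functionals of Toom's eroder argument~\cite{Toom} and with sparse errors in the manner of Ref.~\cite{GR}. Bootstrap rectangles were combined with droplet erosion at zero temperature in Ref.~\cite{FSS}.

Let $k=\lceil e^{K/100}\rceil$. We shall find a multiple $R$ of $P$, with $k\le R\le k^{18}\max(P,1)$, such that
\begin{equation}\label{renew}
\Pr\big[(\Phi_{0,2R}\up)_x\ne(\Phi_{R,2R}\up)_x\big]\le\exp(-k^{2/5}).
\end{equation}
This implies (\ref{locked}), as follows. Times $t\le2R$ are covered by (\ref{lower}). For $2R<t\le\exp(k^{1/3})$, require equality in (\ref{renew}), and the cone bound over a time $R$, at all sites within distance $Ct$ of $x$ and all time shifts by multiples of $R$ up to $t$. This fails with probability at most $Ct^3\exp(-k^{2/5})\le e^{-2K}$. Induction on $n$ gives $\Phi_{0,nR}\up=\Phi_{(n-1)R,nR}\up$ in the backward cone of $(x,t)$. So $S_x(t)$ agrees with a process restarted from $\up$ at most $2R$ earlier, and (\ref{lower}) applies to that process.

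If $P\le k^{14}$, take $R\in[k^{17},2k^{17}]$. Then (\ref{renew}) is Lemma~\ref{clean} with $s=R$.

From now on let $P>k^{14}$ and $R=kP$. By the cone bound we may confine everything to the ball $\Lambda$ of radius $2C_0R$ about $x$, which fits in the lattice. Let $\sigma_t=\Phi_{0,t}\up$, let $\zeta$ be the reference process, and define the \emph{damage}
\[
D_t=\{y:\ \sigma_t(y)=-1,\ \zeta_t(y)=+1\}.
\]
It is initially empty. Apart from deletions, a site can enter it only if a neighbor is already in it.

Since $\min(L,\tau_*)\le e^{\Gamma/3}$, we have $2\lambda R\le1$. The following events hold in $\Lambda\times[0,2R]$, except with probability $R^Ce^{-\sqrt k}$.
\begin{itemize}
\item[(G1)] There are fewer than $k$ deletions.
\item[(G2)] Each ball of radius $k^9$ has at most $k$ minus spins of $\zeta$ at each integer time, and at most $k$ faults in each time interval of length $k^9$.
\item[(G3)] The cone bound holds for every interval of length at least $k$ with integer endpoints.
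\item[(G4)] Whenever $b(\cdot)\ge b/2$ on $[t,t+k]$ with $t$ an integer, every step walk started at $t$ is strictly left of its starting point at $t+k$. The same holds after rotation by multiples of $90^\circ$.
\end{itemize}
Here (G1) and the first part of (G2) follow from Lemma~\ref{ref} and (\ref{peierls}), since $k$ minus spins require $ck/K^2$ clusters. The other bounds are the cone bound and Poisson tail estimates. In (G4) the left rate is $1$ and the right rate is at most $e^{-b}$. We now work on these events.

\emph{The damage grows slowly.} Let $t$ be an integer and $z\in D_{t+k^8}$. Suppose no deletion occurs within distance $2C_0k^8$ of $z$ during $[t,t+k^8]$. By (G3) we may confine $\sigma$ and $\zeta$, from time $t$, to the ball of radius $C_0k^8$ about $z$. Let $e$ be a direction of the $(u,v)$ frame, and let $\Pi$ be the smallest half-plane with outward normal $e$ that contains the part of $D_t$ in this ball.

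By (G2) the minus spins of $\sigma_t$ are covered by $\Pi$ and $k$ points. Add the sites of the faults, at most $k$ of them, and merge with $\rho=2$. This advances $\Pi$ by at most $Ck$. By (F1) the minus spins of $\sigma$ stay in the merged family. The damage spreads only through neighbors, so it stays in the half-plane. Hence (\ref{rule}) holds for $z$, with $A=D_t$, $\rho=C_0k^8$, and $w=Ck$.

Apply Lemma~\ref{cover} at the multiples of $k^8$, adding a square of size $Ck^8$ for each deletion. There are always fewer than $k$ rectangles. Up to time $2R$ they cover the damage at these times and have total size at most
\begin{equation}\label{size}
Ck^9+Ck^2R/k^8\le CP/k^5 .
\end{equation}

\emph{The damage is erased quickly.} By (G1), one of the $k$ periods in $[R,2R]$ has no deletion. Consider the third of that period in which $b(t)\ge b/2$. Put $\rho=C_0k$, and tilt the frame so that one of its unit vectors $e$ is parallel to $(1/(4\rho),1)$.

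Suppose $z$ is minus at the integer time $t+k$, with no fault within distance $\rho$ during $[t,t+k]$. By (G3), (F2), and (G4), at time $t$ there is a minus site $y$ within distance $\rho$ such that $y-z$ has $v\ge1$, or has $v=0$ and $u\ge2$. In either case $e\cdot z\le e\cdot y-c/k$. By rotation the same is true for the other three directions. Away from faults, the minus set therefore obeys (\ref{rule}) in the tilted frame with $w=-c/k$. This also holds for any further confined version of $\sigma$.

Let $t_2=C_2k^4$ with $C_2$ a large integer, and let $z\in D_{t+t_2}$. Confine both processes, from time $t$, to the ball of radius $C_0t_2$ about $z$. For a tilted direction $e$ define $\Pi$ as before. Cover the minus spins of $\sigma_t$ by $\Pi$ and $k$ points. Apply Lemma~\ref{cover} over $C_2k^3$ steps of duration $k$, adding a square of size $C\rho$ for each fault and merging at each step. In total the half-plane retreats by $cC_2k^2$, while mergers advance it by at most $Ck\rho\le Ck^2$.

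The damage stays in the half-plane. Indeed, by (G3) it moves at most $\rho$ in one step, so any rectangle that it reaches is within $2\rho$ of the half-plane and is absorbed. For large $C_2$ we conclude that the damage obeys (\ref{rule}) over a time $t_2$, in the tilted frame, with range $C_0t_2$ and $w=-1$.

Start at the first multiple of $k^8$ in this third of the period. Enclosing the rectangles of (\ref{size}) in tilted ones increases their total size by at most a constant factor. By Lemma~\ref{cover} the damage vanishes within time $CPt_2/k^5\le CP/k$. It is therefore empty at the first integer time $t$ after the peak of the field.

\emph{Renewal.} At that time $\sigma_t\ge\zeta_t$, so by (G2) every ball of radius $k^9$ has at most $k$ minus spins of $\sigma_t$. Apply Lemma~\ref{clean} with $s=C_1k^4$, at every site of $\Lambda$ and at each of the $k$ possible values of $t$. The total probability of failure is at most $3k|\Lambda|e^{-k}$. We obtain $\sigma_{t+2s}=\Phi_{t+s,t+2s}\up$ on $\Lambda$. The configuration $\Phi_{R,t+2s}\up$ lies between these two, so the process restarted at $R$ agrees with $\sigma$ from then on. Since $R\le e^{CK^2}$, the exceptional probabilities add up to less than $\exp(-k^{2/5})$. This proves (\ref{renew}) and completes the proof of Theorem~\ref{main}. \eop

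\section{Discussion and Conclusion}\label{sec:disc}
The interaction induced transition observed in Ref.~\cite{BD} has, at strong coupling, the sharp location (\ref{pc}). The threshold increases with the lattice size until $L$ reaches $1/f$, and it is independent of $L$ thereafter. The same length decides what lies above $p_c$. For $L\ll1/f$ one droplet can cross the lattice within half a cycle, and the system enters a stochastic regime. For $L\gg1/f$ the droplets are erased before they cross it, and the system locks. The stochastic regime is thus a finite-size effect, as argued for the NN model in Ref.~\cite{KRN}.

Below $p_c$ the loop area is proportional to $(1+4p+2p^2)/\Theta$ as long as $h_c\le8J_{nn}$. This is the inverse-logarithmic law of droplet theory~\cite{TD,SRN2}, with an explicit dependence on the interactions. The barrier (\ref{Gamma}) changes form at $h=8J_{nn}$, where it becomes cheaper to reverse one sublattice at a time.

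The simulations of Ref.~\cite{BD} used $T=0.8T_c^{NN}$, $h_0=0.5J_{nn}$, $f=10^{-3}$, and $L=128$. Inserting these values in (\ref{pc}) gives $p_c\approx0.20$, while wandering time series were reported for $p$ between $0.22$ and $0.25$. These parameters are far from either of our limits, so the agreement does not follow from the theorem and may be partly accidental.

We have not proved that the locked state on $\mathbb Z^2$ lasts forever, which a DPT in the strict sense requires. Equation~(\ref{locked}) is a lower bound on its duration. It exceeds every power of the metastable lifetime, and the constant $1/300$ has not been optimized. Permanent order, and the critical behavior in the window $|\ln(P/\tau_*)|=o(K^2)$, are not settled here.

\end{document}
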